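# One photoacoustic measurement generically determines the sound speed, the density and the source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a single photoacoustic measurement determines both the sound speed and the initial pressure is a long-standing open problem. We solve it for generic sources. In dimension $d\ge3$, take any measurable sound speed, bounded above and below, and any $W^{2,\infty}$ density. For a residual set of initial pressures, one measurement determines the speed, the density and the initial pressure among all competing triples. No smallness, monotonicity, convexity or non-trapping condition is needed. We also prove a two-dimensional version, and show that genericity cannot be dropped when the density is unknown.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with connected exterior $\Omega_e=\mathbb R^d\setminus\overline\Omega$. A *medium* is a pair $c\in L^\infty(\mathbb R^d)$, $\rho\in W^{2,\infty}(\mathbb R^d)$, both bounded below by positive constants and equal to $1$ outside $\Omega$. A *source* is a real function $f\in L^2(\Omega)$, extended by zero. The pressure solves
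$$
\partial_t^2u=\rho c^2\,\nabla\cdot(\rho^{-1}\nabla u)\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u|_{t=0}=f,\quad \partial_tu|_{t=0}=0. \tag{1}
$$
For $\rho=1$ this is the standard model $\partial_t^2u=c^2\Delta u$ of photoacoustic and thermoacoustic tomography.

The *detector* $S$ is any one of the following:

- (S1) the boundary $\partial\Omega$;
- (S2) a nonempty open subset of $\Omega_e$;
- (S3) a nonempty relatively open subset of a sphere enclosing $\overline\Omega$.

The *measurement* is $\Lambda(c,\rho,f)=u|_{(0,\infty)\times S}$. For $f\in L^2$, traces are understood through the primitive $\int_0^tu$, which is continuous with values in $H^1(\mathbb R^d)$.

We call $(c,\rho,f)$ **identifiable** if every medium $(\tilde c,\tilde\rho)$ and source $\tilde f$ with $\Lambda(\tilde c,\tilde\rho,\tilde f)=\Lambda(c,\rho,f)$ satisfy $(\tilde c,\tilde\rho,\tilde f)=(c,\rho,f)$.

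### 1.2 Previous results

Stefanov and Uhlmann recovered $f$ when $c$ is known [SU1], and $c$ when $f$ is known, under a convex foliation condition [SU2]. They also showed that the linearized joint problem is unstable [SU3]. Oksanen and Uhlmann [OU] bounded the error in $f$ caused by a slightly wrong $c$.

For joint recovery with $d\ge2$, the best results I know all impose structure on the competing pairs.

- Finch and Hickmann [FH] treat radial non-trapping speeds in odd dimensions.
- Liu and Uhlmann [LU] and Knox and Moradifam [KM] treat constant speeds, or harmonic $c^{-2}$.
- Kian and Uhlmann [KU] allow any nonzero source. They assume local energy decay and a monotonicity-type relation between the two speeds.
- Kian and Liu [KL] treat piecewise constant speeds built from balls.
- Chen, Jiang, Liu, Lo and Tao [CJLLT] treat separated-variable, piecewise cylindrical and piecewise constant configurations. They also recover a density when the unknowns are functions of one variable.
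- The papers [CC] and [MZ] assume a constitutive relation or an inequality linking the two unknowns.

Moradifam [M] records in December 2026 that the general problem is open. One-dimensional results are in [F]. Generic results on compact manifolds are in [IS]; they use eigenvalues and eigenfunctions, which (1) does not have.

### 1.3 New results

Fix any nonempty open set $\omega\subset\Omega$. Let $X$ be one of these real spaces:

- (X1) $L^2(\omega)$;
- (X2) $H_0^1(\omega)$;
- (X3) if $c$ and $\rho$ are smooth in $\omega$, any Fréchet space that embeds continuously in $L^2(\omega)$ and contains $C_c^\infty(\omega)$ densely.

Examples of (X3) are $H^s_0(\omega)$ for $s\ge0$, and the closure of $C_c^\infty(\omega)$ in $C^\infty(\mathbb R^d)$. Physical sources are nonnegative, so we also consider the closure $X_+$ in $X$ of the nonnegative elements of $C_c^\infty(\omega)$.

**Theorem 1.** *Let $d\ge3$ and let $(c,\rho)$ be any medium. The set of $f\in X$ for which $(c,\rho,f)$ is identifiable contains a dense $G_\delta$ subset of $X$. In cases (X1) and (X3), it also contains a dense $G_\delta$ subset of $X_+$.*

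Only the true source is generic. The true medium and the whole competing triple are arbitrary. The set $\omega$ can be arbitrarily small, and $\tilde f$ need not be supported in it. The theorem is new already for $\rho=\tilde\rho=1$ and smooth speeds close to $1$.

**Theorem 2.** *Let $d=2$, and restrict all media, true and competing, to those with $\rho=1$ and $c-1\in H^2(\mathbb R^2)$. For every such $c$, the set of $f\in X$ for which $(c,1,f)$ is identifiable contains a dense $G_\delta$ subset of $X$.*

The classical travel-time change of variables shows that Theorem 1 fails if "generic" is replaced by "nonzero".

**Proposition 3.** *If $f$ is smooth, radial and supported in a ball compactly contained in $\Omega$, then $(1,1,f)$ has the same measurement as infinitely many other smooth triples.*

Theorem 1 also gives convergence from noisy data on finite time intervals.

**Corollary 4.** *Let $S=\partial\Omega$, and let $f\in H_0^1(\omega)$ lie in the residual set of Theorem 1. Let $(c_j,\rho_j,f_j)$ be triples with $c_j,c_j^{-1},\rho_j^{-1}$ bounded in $L^\infty$, $\rho_j$ bounded in $W^{2,\infty}$, and $f_j$ bounded in $H_0^1(\Omega)$. Suppose that $t_j\to\infty$ and*
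$$\|\Lambda(c_j,\rho_j,f_j)-\Lambda(c,\rho,f)\|_{L^2((0,t_j)\times\partial\Omega)}\to0 .$$
*Then $f_j\to f$ in $L^2$, $\rho_j\to\rho$ in $C^1$, and $c_j^{-2}\to c^{-2}$ weak-$*$ in $L^\infty$.*

**What is not proved.** Genericity is in the sense of Baire, and the residual set depends on the true medium. I do not decide whether every nonzero source gives uniqueness when the density is known to be constant. The results in §1.2 therefore remain of independent value for non-generic sources.

### 1.4 Method

The argument of [OU] has two steps.

1. The difference between the true wave and the model wave solves an equation whose source is the modelling error times the true wave.
2. A Carleman estimate with explicit constants gives control that is uniform over the unknown speeds.

Lemmas 6 and 7 resemble these two steps, one frequency at a time, and serve to prove that the modelling error vanishes. The uniformity in Lemma 7 lets us fix countably many conditions on $f$ that exclude all competitors at once.

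The obstacle is that one measurement supplies only one solution of the stationary equation at each spectral value $\lambda$. Write (1) as $\partial_t^2u+Lu=0$. For large $\lambda$, the source $g-\lambda^{-1}Lg$ is close to $g$, has no larger support, and has zero spectral component at $\lambda$. A further, arbitrarily small, perturbation then controls that component completely. Hence the spectral components of a generic source approximate enough complex geometrical optics solutions, in the sense of Sylvester and Uhlmann [SyU], to determine the medium.

The remaining tools are classical: the Lax–Malgrange duality proof of Runge approximation, the construction of solutions from a Carleman estimate as in [BU], Bukhgeim's planar solutions [B], and the Baire argument used to construct universal functions.

## 2. Spectral components of a source

Fix balls $B_0\Subset B$ centred at the origin with $\overline\Omega\subset B_0$. Let $R$ be the radius of $B$. We use three standard facts.

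**(F1) Unique continuation** [H, §17.2]. If $w\in H^2_{\rm loc}(\mathbb R^d)$ solves $\Delta w=Qw$ with $Q\in L^\infty$, and $w$ vanishes on a nonempty open set, then $w=0$.

**(F2) Rellich's theorem** [Mc, Ch. 9]. Let $\lambda>0$, and let $w$ be an outgoing solution of $(\Delta+\lambda)w=0$ outside $\overline{B_0}$. If the flux $\operatorname{Im}\int_{|x|=r}\bar w\,\partial_rw$ vanishes for large $r$, then $w=0$ outside $\overline{B_0}$.

**(F3) The free resolvent.** For each ball $B'$, regard $G_z=(-\Delta-z)^{-1}$, $\operatorname{Im}z>0$, as a compact operator on $L^2(B')$. It extends norm-continuously to $z=\lambda>0$, and $G_\lambda g$ is the outgoing solution of $(-\Delta-\lambda)w=g$. This follows from the explicit Hankel kernel [Mc, Ch. 9].

The operator $L=-\rho c^2\nabla\cdot\rho^{-1}\nabla$ is self-adjoint in $L^2((\rho c^2)^{-1}dx)$. Its domain is $H^2(\mathbb R^d)$ and its quadratic form is $\int\rho^{-1}|\nabla u|^2$. Thus $L\ge0$, $\ker L=0$, and $u(t)=\cos(t\sqrt L)f$.

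Put
$$n=c^{-2},\qquad \gamma=\rho^{-1/2},\qquad V=\Delta\gamma/\gamma,\qquad P_z=-\Delta+V-zn .$$
The functions $V$ and $n-1$ are real, bounded, and zero outside $\Omega$. A direct computation gives $P_z(\gamma u)=n\gamma(L-z)u$. So for $z\notin[0,\infty)$,
$$W_zf:=\gamma(L-z)^{-1}f$$
is the unique $H^2$ solution of $P_zw=n\gamma f$. With $Q_z=V-z(n-1)$, it satisfies
$$(I+G_zQ_z)W_zf=G_z(n\gamma f).$$

Let $\lambda>0$ and $B'\supset B_0$. A null vector of $I+G_\lambda Q_\lambda$ in $L^2(B')$ extends to an outgoing solution of $P_\lambda w=0$. The coefficients are real, so its flux is zero, and it vanishes by (F2) and (F1). By the Fredholm alternative, $I+G_\lambda Q_\lambda$ is invertible.

Therefore $W_z:L^2(\Omega)\to L^2(B')$ extends norm-continuously from $\operatorname{Im}z>0$ to $(0,\infty)$. The limit $W_\lambda f\in H^2_{\rm loc}(\mathbb R^d)$ is the outgoing solution of $P_\lambda w=n\gamma f$. For a source $f$, define its *spectral component*
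$$E_\lambda f=\operatorname{Im}W_\lambda f .$$
Since $f$ is real, $P_\lambda E_\lambda f=0$ in all of $\mathbb R^d$.

**Lemma 5.**

*(a) If $g\in H^2$ is real and compactly supported in $\Omega$, then $E_\lambda Lg=\lambda E_\lambda g$.*

*(b) Let $D\subset\Omega$ be nonempty and open. Let $v\in H^2_{\rm loc}(B)$ be a real solution of $P_\lambda v=0$. Then $v|_\Omega$ lies in the $L^2(\Omega)$-closure of $\{E_\lambda h:h\in C_c^\infty(D;\mathbb R)\}$.*

*(c) If $E_\lambda f=0$ for all $\lambda>0$, then $f=0$.*

*Proof.* (a) We have $W_z(L-\lambda)g=\gamma g+(z-\lambda)W_zg$. As $z\to\lambda$, this tends to the real function $\gamma g$.

(b) Let $g\in L^2(\Omega)$ be real, with $\int n\gamma g\,E_\lambda h=0$ for all such $h$. By Hahn–Banach it suffices to prove $\int n\gamma g\,v=0$.

For $\operatorname{Im}z>0$, integration by parts gives
$$\int n\gamma g\,W_zh=\int (P_zW_zg)\,W_zh=\int n\gamma h\,W_zg .$$
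Let $z\to\lambda$ and take imaginary parts. We find $E_\lambda g=0$ in $D$, hence everywhere by (F1). So $w=W_\lambda g$ is real and outgoing. Its flux is zero, and by (F2) it is supported in $\overline{B_0}$. Hence
$$\int n\gamma g\,v=\int_B(P_\lambda w)\,v=\int_Bw\,P_\lambda v=0 .$$

(c) As $\varepsilon\downarrow0$,
$$\operatorname{Im}\langle(L-\lambda-i\varepsilon)^{-1}f,f\rangle\to\int n\gamma f\,E_\lambda f=0,$$
locally uniformly in $\lambda>0$. By Stone's formula, the spectral measure of $f$ vanishes on $(0,\infty)$. So $f\in\ker L=\{0\}$. ∎

## 3. The error equation and a uniform Carleman estimate

Tildes denote objects attached to a second triple.

**Lemma 6.** *Suppose $\Lambda(c,\rho,f)=\Lambda(\tilde c,\tilde\rho,\tilde f)$. Put $q=n-\tilde n$ and $p=V-\tilde V$. Then*
$$\int_\Omega(\lambda q-p)\,(E_\lambda f)\,\tilde v\,dx=0 \tag{2}$$
*for every $\lambda>0$ and every $\tilde v\in H^2_{\rm loc}(B)$ with $\tilde P_\lambda\tilde v=0$. If $q=p=0$, the two triples coincide.*

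*Proof.* For $s>0$, the Laplace transform of $\int_0^tu=L^{-1/2}\sin(t\sqrt L)f$ converges in $H^1$ and equals $(L+s^2)^{-1}f$. Since $\gamma=\tilde\gamma=1$ outside $\Omega$, the function
$$w_z=W_zf-\tilde W_z\tilde f\in H^2(\mathbb R^d)$$
vanishes on $S$ when $z=-s^2$. It also solves $(-\Delta+s^2)w_z=0$ in $\Omega_e$.

It follows that $w_{-s^2}=0$ in $\Omega_e$. In case (S1), integrate by parts in $\Omega_e$. In case (S2), use real analyticity. In case (S3), analyticity gives vanishing on the whole sphere, integration by parts gives vanishing outside it, and case (S2) applies.

The map $z\mapsto w_z|_{\Omega_e}$ is holomorphic in $\mathbb C\setminus[0,\infty)$, so it is identically zero. Letting $z\to\lambda$, we see that $w=E_\lambda f-\tilde E_\lambda\tilde f$ is supported in $\overline\Omega$. It solves the error equation
$$\tilde P_\lambda w=(\tilde P_\lambda-P_\lambda)E_\lambda f=(\lambda q-p)E_\lambda f. \tag{3}$$
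Multiplying by $\tilde v$ and integrating by parts proves (2).

Now suppose $q=p=0$. Then $c=\tilde c$. The function $\gamma-\tilde\gamma$ is annihilated by $\Delta-V$ and vanishes outside $\Omega$, so $\rho=\tilde\rho$ by (F1). By (3) and (F1), $E_\lambda(f-\tilde f)=0$ for all $\lambda>0$. Lemma 5(c) gives $f=\tilde f$. ∎

**Lemma 7.** *Let a medium satisfy $\|V\|_\infty+\|n\|_\infty\le N$. Let $\lambda\ge\max(1,2RN)$ and $\tau=\lambda^2$. Let $\theta,\eta\in\mathbb R^d$ satisfy $|\theta|=1$, $|\eta|=\tau$ and $\theta\cdot\eta=0$. Then $P_\lambda v=0$ has a solution $v\in H^2_{\rm loc}(B)$ of the form*
$$v=e^{\tau\theta\cdot x}(e^{i\eta\cdot x}+r),\qquad \|r\|_{L^2(B)}\le \frac{2R|B|^{1/2}N}{\lambda}.$$

*Proof.* All norms are in $L^2(B)$. For $\phi\in C_c^\infty(B)$,
$$\|\phi\|^2=-2\operatorname{Re}\int(\theta\cdot x)\,\bar\phi\;\theta\cdot\nabla\phi\le2R\,\|\phi\|\,\|\theta\cdot\nabla\phi\| .$$
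The operator $e^{\tau\theta\cdot x}\Delta e^{-\tau\theta\cdot x}$ has symbol $\tau^2-|\xi|^2-2i\tau\theta\cdot\xi$. By Plancherel,
$$\|e^{\tau\theta\cdot x}\Delta (e^{-\tau\theta\cdot x}\phi)\|\ge2\tau\|\theta\cdot\nabla\phi\|\ge\frac\tau R\|\phi\| .$$
Put $Q=V-\lambda n$ and $M=e^{\tau\theta\cdot x}P_\lambda e^{-\tau\theta\cdot x}$. Since $\|Q\|_\infty\le N\lambda\le\tau/(2R)$, we obtain the Carleman estimate
$$\|\phi\|\le\frac{2R}{\tau}\|M\phi\| .$$

The functional $M\phi\mapsto-\int Qe^{i\eta\cdot x}\phi$ is therefore well defined, with norm at most $2R|B|^{1/2}N/\lambda$. By Hahn–Banach there is $r\in L^2(B)$, with the same bound, such that
$$e^{-\tau\theta\cdot x}P_\lambda(e^{\tau\theta\cdot x}r)=-Qe^{i\eta\cdot x}.$$
The function $e^{(\tau\theta+i\eta)\cdot x}$ is harmonic, so $P_\lambda v=0$. Elliptic regularity gives $v\in H^2_{\rm loc}(B)$. ∎

## 4. Proof of Theorem 1

### Step 1. The generic set

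For each $\xi\in\mathbb Q^d$, fix orthonormal vectors $\theta,\theta'$ perpendicular to $\xi$. This is where $d\ge3$ is used. For $\lambda>1+|\xi|$, put
$$\tau=\lambda^2,\qquad \eta_\pm=\frac\xi2\pm\Big(\tau^2-\frac{|\xi|^2}4\Big)^{1/2}\theta' .$$
Then $|\eta_\pm|=\tau$, $\eta_\pm\perp\theta$, and $\eta_++\eta_-=\xi$.

For an integer $j\ge1$, let $\mathcal O_{\xi,j}$ be the set of $f\in X$ for which there exist $\lambda>j+|\xi|$ and $\alpha\in\mathbb R$ with
$$\big\|\alpha\,e^{-\tau\theta\cdot x}E_\lambda f-\cos(\eta_+\cdot x)\big\|_{L^2(\Omega)}<\frac1j. \tag{4}$$
For fixed $\lambda$ and $\alpha$, this is an open condition on $f$. Hence $\mathcal O_{\xi,j}$ is open in $X$. Define
$$\mathcal G=\bigcap_{\xi\in\mathbb Q^d}\ \bigcap_{j\ge1}\mathcal O_{\xi,j}.$$
The definition involves only the true medium.

### Step 2. Every $f\in\mathcal G$ gives an identifiable triple

Let $(\tilde c,\tilde\rho,\tilde f)$ have the same measurement as $(c,\rho,f)$. Fix $\xi\in\mathbb Q^d$. For each $j$, choose $\lambda_j$ and $\alpha_j$ as in (4), and write $\tau_j,\eta_{\pm,j}$ for the associated parameters. Then $\lambda_j\to\infty$ and
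$$\alpha_jE_{\lambda_j}f=e^{\tau_j\theta\cdot x}\big(\cos(\eta_{+,j}\cdot x)+r_j\big),\qquad \|r_j\|_{L^2(\Omega)}\to0 .$$
For large $j$, Lemma 7 applies to the competing medium with the vectors $-\theta$ and $\eta_{-,j}$. It gives solutions of $\tilde P_{\lambda_j}\tilde v_j=0$ with
$$\tilde v_j=e^{-\tau_j\theta\cdot x}\big(e^{i\eta_{-,j}\cdot x}+\tilde r_j\big),\qquad\|\tilde r_j\|_{L^2(B)}\to0 .$$
The real exponentials cancel in the product:
$$m_j:=2\alpha_j(E_{\lambda_j}f)\,\tilde v_j=e^{i\xi\cdot x}+e^{i(\eta_{-,j}-\eta_{+,j})\cdot x}+o(1)\quad\text{in }L^1(\Omega).$$
Since $|\eta_{-,j}-\eta_{+,j}|\to\infty$, the Riemann–Lebesgue lemma shows that $m_j\to e^{i\xi\cdot x}$ weakly in $L^1(\Omega)$. By (2),
$$\lambda_j\int_\Omega q\,m_j=\int_\Omega p\,m_j. \tag{5}$$

Divide (5) by $\lambda_j$ and let $j\to\infty$. This gives $\int qe^{i\xi\cdot x}dx=0$ for every $\xi\in\mathbb Q^d$, so $q=0$. Now (5) reads $\int p\,m_j=0$, and the same limit gives $p=0$. By Lemma 6, the triples coincide.

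### Step 3. A dense subspace preserved by $L$

We claim that $X$ has a dense subspace $\mathcal D$, consisting of $H^2$ functions compactly supported in $\omega$, such that $L\mathcal D\subset\mathcal D$.

In case (X3), take $\mathcal D=C_c^\infty(\omega)$.

In cases (X1) and (X2), let $\mathcal D$ consist of the real functions in $\bigcap_m\operatorname{Dom}(L^m)$ with compact support in $\omega$. It is preserved by $L$, because $L$ is local. To prove density, let $g\in C_c^\infty(\omega)$. Choose an even real $\sigma\in C_c^\infty(-1,1)$ with integral $1$, and set
$$g_\delta=\int\sigma(t)\cos(\delta t\sqrt L)g\,dt=\hat\sigma(\delta\sqrt L)g .$$
By the spectral theorem, $g_\delta$ lies in every $\operatorname{Dom}(L^m)$, and $g_\delta\to g$ in $\operatorname{Dom}(L)=H^2$.

Solutions of (1) propagate with speed at most $\|c\|_\infty$, by the local energy inequality, which uses no derivatives of $c$. So $g_\delta$ is supported within distance $\delta\|c\|_\infty$ of $\operatorname{supp}g$. Thus $g_\delta\in\mathcal D$ for small $\delta$.

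### Step 4. Each $\mathcal O_{\xi,j}$ is dense in $X$

Let $\mathcal U\subset X$ be open and nonempty, and pick $g\in\mathcal D\cap\mathcal U$. We choose $\lambda$, then $h$, then $\varepsilon$.

First choose $\lambda>j+|\xi|$ so large that $g-\lambda^{-1}Lg\in\mathcal U$ and that Lemma 7 gives a solution
$$v=e^{\tau\theta\cdot x}(e^{i\eta_+\cdot x}+r),\qquad\|r\|_{L^2(B)}<\frac1{2j},$$
for the true medium. The function $\operatorname{Re}v$ is also a solution.

Next fix a ball $D\Subset\omega$. By Lemma 5(b), there is a real $h\in C_c^\infty(D)$ with
$$\|e^{-\tau\theta\cdot x}(E_\lambda h-\operatorname{Re}v)\|_{L^2(\Omega)}<\frac1{2j}.$$
The weight is harmless here because $\lambda$ is already fixed.

Finally choose $\varepsilon>0$ so small that
$$f=g-\lambda^{-1}Lg+\varepsilon h \tag{6}$$
lies in $\mathcal U$. By Lemma 5(a), we have the exact identity $E_\lambda f=\varepsilon E_\lambda h$. So (4) holds with $\alpha=1/\varepsilon$, and $f\in\mathcal O_{\xi,j}\cap\mathcal U$.

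By Baire's theorem, $\mathcal G$ is a dense $G_\delta$ subset of $X$.

### Step 5. Nonnegative sources

Assume (X1) or (X3). Then $Lg\in X$ for all $g\in C_c^\infty(\omega)$, so Step 4 can be run with any such $g$.

We first show that the nonzero $g\in C_c^\infty(\omega)$ satisfying
$$g\ge0,\qquad Lg\le C_g\,g\ \text{ a.e., for some constant } C_g>0, \tag{7}$$
are dense in $X_+$.

For a ball with centre $x_0$ and radius $r_0$, put $s=r_0^2-|x-x_0|^2$. Let $b=e^{-1/s}$ in the ball and $b=0$ outside it. As $s\downarrow0$,
$$\Delta b/b=4r_0^2s^{-4}+O(s^{-3}),\qquad|\nabla b|/b=O(s^{-2}).$$
Since $L=-c^2(\Delta-\nabla\log\rho\cdot\nabla)$, we have $Lb\le0$ near the boundary of the ball. Hence $Lb\le Cb$ almost everywhere.

Given $0\le g_0\in C_c^\infty(\omega)$, let $b_0\ne0$ be a finite sum of such bumps, compactly supported in $\omega$ and positive on $\operatorname{supp}g_0$. Then $Lg_0\le C'b_0$. So $g_0+\delta b_0$ satisfies (7) for every $\delta>0$, and it tends to $g_0$ in $X$ as $\delta\to0$. This proves the density claim.

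Now run Step 4 with $g$ as in (7), with $\lambda\ge2C_g$, and with $g>0$ on $\overline D$. Then $g-\lambda^{-1}Lg\ge g/2$. So the function (6) is nonnegative for small $\varepsilon$, and it belongs to $X_+$.

Thus each $\mathcal O_{\xi,j}\cap X_+$ is open and dense in $X_+$. Since $X_+$ is completely metrizable, $\mathcal G\cap X_+$ is a dense $G_\delta$ subset of it. ∎

## 5. Proof of Theorem 2

Here $\gamma=1$, $V=0$, and $n-1,\tilde n-1\in H^2(\mathbb R^2)\subset W^{1,4}(\mathbb R^2)$.

Identify $\mathbb R^2$ with $\mathbb C$. Let $B'=2B$, and fix $\chi\in C_c^\infty(B')$ with $\chi=1$ on $B$. Write $\|\cdot\|_k$ for the $L^k(B')$ norm. Let $T$ and $\bar T$ be convolution with $1/(\pi x)$ and $1/(\pi\bar x)$. They invert $\bar\partial$ and $\partial$ on compactly supported functions. Both are bounded from $L^{4/3}(B')$ to $L^4(B')$ and from $L^4(B')$ to $W^{1,4}(B')$ [AIM, Ch. 4].

Fix $y\in\Omega$, and put $\Phi=(x-y)^2$ and $e_\tau=e^{i\tau(\Phi+\bar\Phi)}$. Note that $|e_\tau|=1$.

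### Step 1. An oscillatory estimate

For $g\in W^{1,4}$ compactly supported in $B'$ and $|\tau|\ge1$,
$$\|T(e_\tau g)\|_4+\|\bar T(e_\tau g)\|_4\le C|\tau|^{-3/4}\|g\|_{W^{1,4}}. \tag{8}$$
Estimates of this kind appear in [GT]; here is a proof.

Normalize $\|g\|_{W^{1,4}}=1$, so that $\|g\|_\infty\le C$. Let $\delta=|\tau|^{-1/2}$. Take a cutoff $\chi_\delta$ equal to $1$ for $|x-y|\le\delta$ and supported in $|x-y|\le2\delta$, with gradient $O(1/\delta)$. Put $b=(1-\chi_\delta)g/(2(\bar x-\bar y))$. Computing $\bar\partial(e_\tau b)$ gives
$$T(e_\tau g)=T(e_\tau\chi_\delta g)+\frac1{i\tau}\big(e_\tau b-T(e_\tau\bar\partial b)\big).$$
Polar integration and Hölder's inequality give
$$\|\chi_\delta g\|_{4/3}\le C\delta^{3/2},\qquad \|b\|_4+\|\bar\partial b\|_{4/3}\le C\delta^{-1/2}.$$
This proves (8) for $T$. The bound for $\bar T$ follows by conjugation.

### Step 2. Bukhgeim's solutions at two nearby frequencies

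For large $\lambda$, put $\tau=\lambda^5$ and $\mu=\lambda+\tau^{-2}$. Define
$$Kg=-\tfrac14T\big(e_{-\tau}\chi\,\bar T(e_\tau\chi ng)\big).$$
By (8), $K$ has norm $O(\tau^{-3/4})$ on $L^4(B')$. For $\nu\in\{\lambda,\mu\}$, let $a_\nu=(I-\nu K)^{-1}1$. The Neumann series and the resolvent identity give
$$\|a_\nu-1\|_4\le C\lambda\tau^{-3/4},\qquad\|a_\mu-a_\lambda\|_4\le C\tau^{-2}. \tag{9}$$
The function $v_\nu=e^{i\tau\Phi}a_\nu$ solves $P_\nu v_\nu=0$ in $B$, since
$$\Delta v_\nu=4e^{-i\tau\bar\Phi}\,\partial(e_\tau\bar\partial a_\nu)=-\nu nv_\nu .$$
For a competing speed, interchange $T$ and $\bar T$ and replace $n$ by $\tilde n$. This gives solutions $\tilde v_\nu=e^{i\tau\bar\Phi}\tilde a_\nu$ of $\tilde P_\nu\tilde v_\nu=0$, whose amplitudes also satisfy (9).

With $q=n-\tilde n$, we claim that
$$\frac{2\tau}\pi\int qv_\lambda\tilde v_\lambda=\frac{2\tau}\pi\int qe_\tau a_\lambda\tilde a_\lambda\longrightarrow q(y)\qquad(\lambda\to\infty). \tag{10}$$
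Since $q\in H^2$, we have $\hat q\in L^1$. Therefore the leading term satisfies
$$\frac{2\tau}\pi\int qe_\tau=\frac1{(2\pi)^2}\int\hat q(\xi)\,e^{i\xi\cdot y}e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}d\xi\to q(y).$$
Next, $a_\lambda-1=\lambda Ka_\lambda$, so Fubini's theorem gives
$$\int qe_\tau(a_\lambda-1)=\frac\lambda4\int T(e_\tau q)\,e_{-\tau}\chi\,\bar T(e_\tau\chi na_\lambda).$$
By (8) and (9), the two transforms have $L^4$ norms $O(\tau^{-3/4})$ and $O(\lambda\tau^{-3/4})$. So this term is $O(\lambda^2\tau^{-3/2})$. The term containing $\tilde a_\lambda-1$ is estimated in the same way. The term containing $(a_\lambda-1)(\tilde a_\lambda-1)$ has the same bound by (9). Since $\lambda^2\tau^{-1/2}\to0$, (10) follows.

### Step 3. The generic set

For $y\in\Omega\cap\mathbb Q^2$ and $j\ge1$, let $\mathcal O_{y,j}$ be the set of $f\in X$ such that
$$\|e^{-i\tau\Phi}(\alpha E_\lambda f-\operatorname{Re}v_\lambda)\|_{L^2(\Omega)}+\|e^{-i\tau\Phi}(\beta E_\mu f-\operatorname{Im}v_\mu)\|_{L^2(\Omega)}<\tau^{-2} \tag{11}$$
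for some $\alpha,\beta\in\mathbb R$ and some $\lambda>j$ large enough that $v_\lambda,v_\mu$ are defined. This set is open.

To prove density, take $g\in\mathcal D$, with $\mathcal D$ as in §4, Step 3, and take $\lambda$ large. The space $\mathcal D$ is dense in $L^2(\omega)$. So by Lemma 5(b) there are $h_1,h_2\in\mathcal D$ for which $E_\lambda h_1$ and $E_\mu h_2$ approximate $\operatorname{Re}v_\lambda$ and $\operatorname{Im}v_\mu$ to the accuracy in (11). Put
$$f=(1-L/\lambda)(1-L/\mu)g+\varepsilon\big((L-\mu)h_1+(L-\lambda)h_2\big).$$
By Lemma 5(a),
$$E_\lambda f=\varepsilon(\lambda-\mu)E_\lambda h_1,\qquad E_\mu f=\varepsilon(\mu-\lambda)E_\mu h_2 .$$
So $f\in\mathcal O_{y,j}$ for every $\varepsilon>0$. Taking first $\lambda$ large and then $\varepsilon$ small makes $f$ arbitrarily close to $g$. Hence $\bigcap_{y,j}\mathcal O_{y,j}$ is a dense $G_\delta$ set.

### Step 4. Uniqueness

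Let $f$ lie in this intersection, and let $(\tilde c,1,\tilde f)$ have the same measurement as $(c,1,f)$. Fix $y\in\Omega\cap\mathbb Q^2$, and let $\lambda\to\infty$ through values for which (11) holds.

The functions $e^{i\tau\Phi}\tilde v_\nu=e_\tau\tilde a_\nu$ are bounded in $L^2(\Omega)$. So (2), with $p=0$, and (11) give
$$\int q(\operatorname{Re}v_\lambda)\tilde v_\lambda=O(\tau^{-2}),\qquad\int q(\operatorname{Im}v_\mu)\tilde v_\mu=O(\tau^{-2}).$$
Pointwise,
$$|(\operatorname{Im}v_\mu)\tilde v_\mu-(\operatorname{Im}v_\lambda)\tilde v_\lambda|\le|a_\mu-a_\lambda||\tilde a_\mu|+|a_\lambda||\tilde a_\mu-\tilde a_\lambda| .$$
By (9), we may therefore replace $\mu$ by $\lambda$ in the second integral. Thus $\int qv_\lambda\tilde v_\lambda=O(\tau^{-2})$, and (10) gives $q(y)=0$. Since $q$ is continuous, $q=0$. Lemma 6 completes the proof. ∎

## 6. Sharpness and finite-time data

**Proof of Proposition 3.** Translate so that $f$ is radial about $0$ and supported in $\{|x|<r_0\}\Subset\Omega$. Let $u(t,r)$, $r=|x|$, be the free wave with source $f$. Let $\kappa$ be any smooth diffeomorphism of $[0,\infty)$ that equals the identity outside a compact subset of $(0,r_0)$. Define
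$$\tilde c=\frac1{\kappa'},\qquad\tilde\rho=\kappa'\Big(\frac r\kappa\Big)^{d-1},\qquad\tilde u(t,r)=u(t,\kappa(r)).$$
Then $r^{d-1}\tilde\rho^{-1}\partial_r\tilde u=\kappa^{d-1}(\partial_ru)(t,\kappa)$. Differentiating and using the radial wave equation,
$$\nabla\cdot(\tilde\rho^{-1}\nabla\tilde u)=\kappa'\Big(\frac\kappa r\Big)^{d-1}\partial_t^2\tilde u=\frac{\partial_t^2\tilde u}{\tilde\rho\tilde c^2}.$$
So $\tilde u$ solves (1) for the smooth triple $(\tilde c,\tilde\rho,f\circ\kappa)$, and $\tilde u=u$ outside $\Omega$. Different choices of $\kappa$ give different speeds. ∎

**Proof of Corollary 4.** By compactness, every subsequence has a further subsequence converging, in the stated senses, to a triple $(c_*,\rho_*,f_*)$. Along it, $V_j\to V_*$ weak-$*$ in $L^\infty$.

Fix $s>0$, and let $w_j=\gamma_j(L_j+s^2)^{-1}f_j$. These functions solve
$$(-\Delta+V_j+s^2n_j)w_j=n_j\gamma_jf_j .$$
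They are bounded in $L^2$ by the spectral theorem, and hence in $H^2$ by the equation. Weak convergence in $H^2$ implies strong local convergence in $L^2$. So every weak limit point solves the limiting equation, and $w_j\rightharpoonup\gamma_*(L_*+s^2)^{-1}f_*$ in $H^2$.

On $\partial\Omega$ we have $w_j=s^{-1}\int_0^\infty e^{-st}u_j(t)\,dt$. By energy conservation and the spectral theorem, $u_j(t)$ is bounded in $H^1$, uniformly in $j$ and $t$. The hypothesis therefore gives $w_j\to(L+s^2)^{-1}f$ in $L^2(\partial\Omega)$.

Thus the measurements of $(c_*,\rho_*,f_*)$ and $(c,\rho,f)$ have the same Laplace transform, so they are equal. By Theorem 1 the two triples coincide. Hence the whole sequence converges. ∎
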